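\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\wh}{\widehat}
\newcommand{\om}{\omega}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[The Marcinkiewicz theorem on the critical line]{The Marcinkiewicz theorem for Sobolev spaces of Lorentz type: sharp estimates on the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
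Consider Fourier multipliers on $\R^n$ that satisfy a Marcinkiewicz condition of orders $s_1\le\dots\le s_n$, where the least order $s=s_1<1/2$ occurs $d+1$ times. Grafakos, Masty\l o and Slav\'ikov\'a proved $L^q$ boundedness for $|1/q-1/2|<s$ when the derivatives lie in a certain Lorentz space. We prove sharp estimates at the critical exponent $1/p=1/2+s$, and we do so for the larger, optimal Lorentz space that they conjectured. On sets of finite measure, the operators map $L^p(\log L)^{\beta p}$ to $L^{p,\infty}$ and $L^p(\log L)^{\alpha p}$ to $L^p$, where $\beta=d(1-s)$ and $\alpha=\max\{d(1-s),(d+1)s\}$. The largest $L^q$ operator norm is comparable to $(q-p)^{-\alpha}$ as $q\downarrow p$, and the largest weak type norm is comparable to $(q-p)^{-\beta}$. In particular, the weak type $(p,p)$ inequality holds if and only if $d=0$.
\end{abstract}

\maketitle

\section{Introduction}

For $\sigma\in L^\infty(\R^n)$ and $f\in\mathscr C_0^\infty(\R^n)$ let
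\[
T_\sigma f(x)=\int_{\R^n}\sigma(\xi)\wh f(\xi)e^{2\pi ix\cdot\xi}\,d\xi .
\]
Theorems of Marcinkiewicz type bound $T_\sigma$ in terms of the mixed smoothness of $\sigma$ on products of dyadic intervals. To measure fractional smoothness, fix a Schwartz function $\psi$ on $\R$ with $\wh\psi$ supported in $\{1/2\le|\xi|\le2\}$ and $\sum_{j\in\Z}\wh\psi(2^{-j}\xi)=1$ for $\xi\neq0$. For $j\in\Z^n$ and $0<s_1\le\dots\le s_n$ put
\[
\wh\Psi=\wh\psi\otimes\dots\otimes\wh\psi,\qquad D_j\sigma(\xi)=\sigma(2^{j_1}\xi_1,\dots,2^{j_n}\xi_n),\qquad \Gamma=\prod_{\iota=1}^n(I-\partial_\iota^2)^{s_\iota/2}.
\]
We write $s=s_1$, and $d$ is the number of indices $\iota\geq2$ with $s_\iota=s$.

If the functions $\Gamma[\wh\Psi D_j\sigma]$ are bounded in $L^u$ for some finite $u>\max(1,1/s)$, then $T_\sigma$ is bounded on $L^q$ when $1<q<\infty$ and $|1/q-1/2|<s$. This is due to Grafakos and Slav\'ikov\'a \cite{GS}, following work of Carbery and Seeger \cite{CS}. Grafakos, Masty\l o and Slav\'ikov\'a \cite{GMS} replaced $L^u$ by a Lorentz space $\Lambda_{\phi_{s,b}}$, whose norm is equivalent to
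\[
\int_0^\infty g^*(t)\,t^s\log^b(e+1/t)\,\frac{dt}t .
\]
Assuming $s_n<1$, their Theorem 1.1 gives the same range of $q$ with $b=d$. They also treated every $b>d(1-s)$ when $s\le1/2$, showed that $b\geq d(1-s)$ is necessary, and conjectured that $b=d(1-s)$ suffices. We work with this last space and set
\[
\beta=d(1-s),\qquad K(\sigma)=\sup_{j\in\Z^n}\big\|\Gamma[\wh\Psi D_j\sigma]\big\|_{\Lambda_{\phi_{s,\beta}}(\R^n)} .
\]

When $s<1/2$, these results stop at a critical exponent $p\in(1,2)$. In the one-parameter theory, Seeger \cite{Se} obtained estimates at this exponent under Besov conditions (see also \cite[Appendix A]{ST}), and Slav\'ikov\'a \cite{Sl} showed that Sobolev conditions do not give $L^p$ boundedness there. Near $L^1$, sharp endpoint estimates for Marcinkiewicz multipliers are due to Tao and Wright \cite{TW} in one parameter and to Bakas and Parissis \cite{BP} in several. Here we determine what happens at the critical exponent in any number of parameters. For $\gamma\geq0$ let
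\[
\Phi_\gamma(x)=x^2\quad(0\le x\le1),\qquad \Phi_\gamma(x)=x^p(1+\log x)^{\gamma p}\quad(x\geq1).
\]

\begin{Theorem}\label{T:main}
Let $0<s<1/2$, and put
\[
\frac1p=\frac12+s,\qquad \beta=d(1-s),\qquad \alpha=\max\{d(1-s),(d+1)s\}.
\]
There is a constant $C=C(n,s_1,\dots,s_n,\psi)$ such that, if $K(\sigma)\le1$ and $f\in\mathscr C_0^\infty(\R^n)$, then
\begin{align}
\big|\{|T_\sigma f|>1\}\big|&\le C\int_{\R^n}\Phi_\beta(|f|),\label{E:weak}\\
\int_{\{|T_\sigma f|>1\}}|T_\sigma f|^p&\le C\int_{\R^n}\Phi_\alpha(|f|).\label{E:strong}
\end{align}
In neither inequality can the index of $\Phi$ be replaced by a smaller nonnegative number.
\end{Theorem}

We also obtain the exact order of the constant in the open range.

\begin{Theorem}\label{T:norm}
With the same notation, for $p<q\le2$,
\[
\sup_{K(\sigma)\le1}\|T_\sigma\|_{L^q\to L^q}\approx(q-p)^{-\alpha},\qquad
\sup_{K(\sigma)\le1}\|T_\sigma\|_{L^q\to L^{q,\infty}}\approx(q-p)^{-\beta},
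\]
with constants independent of $q$.
\end{Theorem}

Duality gives the strong type bounds for $2\le q<p'$. Thus Theorem \ref{T:norm} contains Theorem 1.1 and Conjecture 1.2 of \cite{GMS} for $s<1/2$. For $s\geq1/2$ there is no critical exponent in $(1,\infty)$. Boundedness in the open range is much easier than Theorem \ref{T:main}, and Remark \ref{R:large} supplies it for these $s$. We do not study the limit $q\to1$.

The exponent $\alpha$ changes form at $s=d/(2d+1)$. Below this value the weak and the strong estimates lose the same power of the logarithm. The hypothesis on $\sigma$ is the right one in two senses. By \cite[Corollary 4.3]{GMS}, the Lorentz space cannot be enlarged locally among rearrangement-invariant spaces with nontrivial Boyd indices. By Section \ref{S:examples}, replacing it by $L^u$ with $1/s<u<\infty$ does not lower $\alpha$ or $\beta$.

The proof does not use the analytic families of \cite{GMS}. We pass to a discrete model and induct on the dimension. The main case, treated in Section \ref{S:core}, is that of kernels supported far from the coordinate hyperplanes. There we partition the set of scales into cubes on which the local mass of a level set of $f$ is essentially constant. Orthogonality is available inside each cube, and the cubes with a given mass lie along a hypersurface.

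All logarithms below are to base $2$. We write $r=1/s$, $\one=(1,\dots,1)$, $[k]=k_1+\dots+k_n$ and $\mathbf s=(s_1,\dots,s_n)$. Vectors are ordered coordinatewise. The average of $f$ over $Q$ is $\av f_Q$, $\mu(Q)=\int_Q\mu$, and $\M$ is the strong maximal operator. The symbols $\lesssim$ and $\approx$ have their usual meaning.

\section{Background material}

We fix $q\in(1,p]$ until the proof of \eqref{E:weak} and \eqref{E:strong} is complete, and put
\[
\gamma=\begin{cases}\beta,&q<p,\\ \alpha,&q=p,\end{cases}\qquad
\tilde q=\frac q{2-q}>1,\qquad\vartheta=2s\tilde q,\qquad\Upsilon(x)=\min(x^q,x^2).
\]
Then $\vartheta\le1$, with equality exactly when $q=p$. Let $X_\gamma$ and $Y=L^q+L^2$ be the Orlicz spaces of $\Phi_\gamma$ and $\Upsilon$; both functions are equivalent to convex ones. We use the following standard facts.

(i) By interpolation, the product Littlewood--Paley theorem and the $\ell^2$-valued Fefferman--Stein inequality for $\M$ hold in $X_\gamma$ and in $Y$. In $X_\gamma$ the latter also holds for $(\M|f|^v)^{1/v}$ if $1\le v<p$.

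(ii) For $\mu\geq0$ on $\R^n$,
$|\{\M\mu>x\}|\lesssim\int_{\{\mu>x/2\}}\frac\mu x(1+\log^+\frac\mu x)^{n-1}$.

(iii) (Menshov--Paley--Zygmund.) If $1\le v<2$, then $\|\sup_I|\wh{\phi\chi_I}|\,\|_{L^{v'}(\T)}\lesssim\|\phi\|_{\ell^v(\Z)}$, where $I$ runs over intervals.

(iv) For $1<u<\infty$, multiplication by a function in $\mathscr C_0^\infty(\R)$ maps the periodic Sobolev space $L^u_s(\T)$ to $L^u_s(\R)$. Such a multiplication followed by periodization maps $L^u_s(\R)$ to $L^u_s(\T)$. Applying this in each variable gives the same statements for the norms $\|\Gamma\,\cdot\,\|_u$.

Young's inequality gives
\begin{equation}\label{E:young}
\Upsilon(W^{1/2}Z)\lesssim Z^2+W^{\tilde q}\chi_{\{W>1\}},\qquad W,Z\geq0.
\end{equation}
Also, if $1\le\rho<\tilde q$ and $0\le\theta_a\le1$, then
\begin{equation}\label{E:levels}
\Big(\sum_{a\geq1}2^{2sa}\theta_a\Big)^{\tilde q}\lesssim\sup_{a\geq1}2^{\vartheta a}\theta_a^\rho .
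\end{equation}
Indeed, if the supremum is $2^{\vartheta a_0}$, then $\theta_a\le\min(1,2^{\vartheta(a_0-a)/\rho})$, and $\vartheta/\rho>2s$.

We now describe the discrete model. For $j\in\Z^n$ let $\D_j$ be the set of dyadic rectangles with sides $2^{j_1},\dots,2^{j_n}$. A \emph{step function of scale $j$} has bounded support and is constant on the members of $\D_j$, which we call its \emph{cells}. We identify it with a sequence on $\Z^n$. For a trigonometric polynomial $m$ on $\T^n$, $T_m$ is the multiplier operator acting on this sequence.

For $k\in\N_0^n$ let $g_k$ be the part of the Fourier series of $g$ with frequencies $\lfloor2^{k_\iota-1}\rfloor\le|x_\iota|<2^{k_\iota}$, $1\le\iota\le n$. If $f$ has scale $j$ and is supported in $Q\in\D_{j+k}$, then $T_{g_k}f$ is supported in $3Q$. A trigonometric polynomial $g$ has \emph{size} $t>0$ if $\int_{\T^n}(|g|^2+|g|^{2r})\le t$. An \emph{atom} is a function
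\begin{equation}\label{E:atom}
m=t^{-s}\tau(t)^{-\beta}\sum_k2^{-k\cdot\mathbf s}g_k,\qquad\tau(t)=1+\log^+(1/t),
\end{equation}
where $g$ has size $t$. If the sets $\Xi_l\subset\N_0^n$ are disjoint, the classical Marcinkiewicz theorem and Khintchine's inequality give
\begin{equation}\label{E:LP}
\Big\|\Big(\sum_l\Big|\sum_{k\in\Xi_l}g_k\Big|^2\Big)^{1/2}\Big\|_u\lesssim t^{1/u},\qquad u\in\{2,2r\}.
\end{equation}
In particular, deleting any terms from \eqref{E:atom} leaves a bounded multiple of an atom. Bernstein's inequality gives
\begin{equation}\label{E:bern}
t^{-s}2^{-s[k]}\|g_k\|_\infty\lesssim\min\{(2^{[k]}t)^{1/2-s},(2^{[k]}t)^{-s/2}\}.
\end{equation}
Consequently,
\begin{equation}\label{E:tail}
\|m\|_\infty\lesssim2^{-sl/5}\quad\text{if only terms with $[k]\geq\max(l,2\tau(t))$ are present.}
\end{equation}

\begin{Theorem}\label{T:model}
Let $(f_\om)$ be a finite family of step functions of arbitrary, not necessarily distinct, scales $j_\om$, and let $m_\om$ be atoms. Then
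\begin{equation}\label{E:model}
\Big\|\Big(\sum_\om|T_{m_\om}f_\om|^2\Big)^{1/2}\Big\|_Y\lesssim\|S\|_{X_\gamma},\qquad S=\Big(\sum_\om|f_\om|^2\Big)^{1/2}.
\end{equation}
\end{Theorem}

A dyadic dilation normalizes $\int\Phi_\gamma(S)$ to lie in $(1/2,1]$. Hence \eqref{E:model} is equivalent to its \emph{modular form}
\[
\int\Upsilon\Big(\Big(\sum_\om|T_{m_\om}f_\om|^2\Big)^{1/2}\Big)\lesssim\int\Phi_\gamma(S).
\]
We usually omit the subscript $\om$ from $j$, $g$ and $t$.

\section{Preliminary results}\label{S:prelim}

In Sections \ref{S:prelim}--\ref{S:core} all $s_\iota$ equal $s$, so $n=d+1$. We normalize $\int\Phi_\gamma(S)\le1$, and we may round each $t$ up to a power of two.

We first sort the cells as in the atomic decomposition of Chang and Fefferman \cite{CF}. Let $\Omega_0=\R^n$ and $\Omega_i=\{\M\chi_{\{S>2^i\}}>1/2\}$ for $i\geq1$. The \emph{level} $i(R)$ of a dyadic rectangle $R$ is the largest $i$ with $R\subset\Omega_i$. Let $f_\om^i$ be the restriction of $f_\om$ to its cells of level $i$. Since $S\le2^{i+1}$ on at least half of each such cell,
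\begin{equation}\label{E:CF}
\sum_\om\|f_\om^i\|_2^2\le2\int_{\Omega_i\cap\{S\le2^{i+1}\}}S^2\lesssim4^i\min(1,|\Omega_i|).
\end{equation}
For $i\geq1$ choose a power of two $\lambda_i\approx2^{ip}i^{-\gamma pr/2}$, and put
\[
\tilde f_\om=\sum_{i\geq1}\lambda_i^{-s}f_\om^i,\qquad\mu=\sum_{i\geq1}\lambda_i\chi_{\Omega_i}.
\]
Both $4^i\lambda_i^{-2s}$ and $\lambda_ii^{\gamma r}$ are comparable to $\Phi_\gamma(2^i)$. Therefore
\begin{equation}\label{E:budget}
\sum_\om\|\tilde f_\om\|_2^2\lesssim1,\qquad\sum_{i\geq1}\lambda_ii^{\gamma r}|\Omega_i|\lesssim1,\qquad\int_{\{\M\mu>1\}}(\M\mu)^\vartheta\lesssim1.
\end{equation}
The third bound follows from the second and (ii), because $\gamma r\geq n-1$ always and $\gamma r\geq n$ when $\vartheta=1$. By \eqref{E:young},
\begin{equation}\label{E:easy}
\|(\M\mu)^sZ\|_Y\lesssim\|Z\|_2 .
\end{equation}

Let $\mathcal A_k$ be the operator of averaging over translates of $\prod_\iota[-2^{-k_\iota},2^{-k_\iota}]$. For a cube $B\subset\Z^n$, let $B^-$ and $B^+$ be its least and greatest elements. The next lemma is in the spirit of Karagulyan's estimates for the growth of rectangular averages \cite{Ka}.

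\begin{Lemma}\label{L:cover}
Let $n\geq2$. For each $M\in\{1,2,4,\dots\}$ let $k^M\in[0,M]^n\cap\Z^n$, and partition the lattice cube $k^M+[0,2M)^n$ into $N_M^n$ equal cubes $B$. Write $N_B=N_M$ for these cubes. Then $\sup_BN_B^{-d}\mathcal A_{B^+}$, with the supremum over the cubes of all $M$, is of weak type $(1,1)$ with a constant depending only on $n$.
\end{Lemma}

\begin{proof}
Write $B^+=k^M-\one+(2M/N_M)\nu$ with $\nu\in\{1,\dots,N_M\}^n$. Fix $b\geq0$. Keep only the cubes with $2^{-b-1}N_M<\min_\iota\nu_\iota\le2^{-b}N_M$ and with $\log M$ in a fixed residue class modulo $b+3$. Then points $B^+$ belonging to a larger $M$ dominate those belonging to a smaller $M$. For one $M$ they lie on $O(2^{-b}N_M^d)$ lines parallel to the axes, each of which is totally ordered.

Take finitely many averaging rectangles $R$ with $\av{|\varphi|}_R>xN_M^d$. Go through the values of $M$ in increasing order. Discard the rectangles that meet one selected for a smaller $M$, and apply Vitali's selection to the others, separately for each line. The triples of the selected rectangles cover all the given ones, and the selected ones satisfy $\sum N_M^{-d}\chi_R\lesssim2^{-b}$. Their total measure is therefore $O(2^{-b}\|\varphi\|_1/x)$. Finally, $\sum_b(b+3)2^{-b}<\infty$.
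\end{proof}

The following lemma contains the orthogonality we need. It is stated at scale $0$ and is applied after rescaling.

\begin{Lemma}\label{L:L2}
For each $B$ in a finite index set, let $N_B\geq1$, $B^+\in\N_0^n$ and $\Xi_B\subset\{k\in\N_0^n:k\le B^+\}$ be given. Assume that the sets $\Xi_B$ are disjoint and that $\sup_BN_B^{-d}\mathcal A_{B^+}$ has weak type $(1,1)$ constant $O(1)$. Let $g$ have size $t$ and let $z\in\Z$. For each $\pi=(B,P)$ with $P\in\D_{B^+}$, let $a_\pi\in\Z$ and let $\phi_\pi$ be a sequence supported in $P$ with
\[
\|\phi_\pi\|_2\le\delta_\pi,\qquad\|\phi_\pi\|_1\le(2^zN_B^d/t)^{1/2}\delta_\pi .
\]
Put $\delta_B^2=\sum_P\delta_{(B,P)}^2$ and $\mathcal E=\sup_B\delta_B^2+\sum_BN_B^{-d}\delta_B^2$. For $a\in\Z$ put
\[
V_{\pi,a}=\sum_{\substack{k\in\Xi_B\\ [k]=a_\pi-a}}T_{g_k}\phi_\pi,\qquad V_a=\sum_\pi N_B^{-d}V_{\pi,a},\qquad\theta_a=\sum_\pi N_B^{-d}\chi_{\{V_{\pi,a}\neq0\}} .
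\]
Then, with $c_0=\min(s/2,1/2-s)$,
\[
2^{-sz}\Big|\sum_a2^{sa}V_a\Big|\le\Big(\sum_a2^{2sa}\min(1,\theta_a)\Big)^{1/2}Z,\qquad\|Z\|_2\lesssim2^{-c_0|z|}\mathcal E^{1/2}.
\]
\end{Lemma}

\begin{proof}
By the Cauchy--Schwarz inequality it suffices to prove, for $u\in\{2,2r\}$, that
\begin{equation}\label{E:two}
\sum_a\|\theta_a^{-1/2}V_a\|_2^2\lesssim2^{2z/u}\mathcal E,\qquad\sum_a\|V_a\|_2^2\lesssim2^{2z/u}\mathcal E,
\end{equation}
where $0/0=0$. Set
\[
\mathcal G_B^2=\sum_l\Big|\sum_{k\in\Xi_B,\,[k]=l}g_k\Big|^2,\qquad\mathcal G^2=\sum_B\mathcal G_B^2,\qquad\mathcal F_B^2=\sum_P|\wh\phi_{(B,P)}|^2 .
\]
By \eqref{E:LP}, $\sum_B\|\mathcal G_B\|_u^u\le\|\mathcal G\|_u^u\lesssim t$. Also $\|\mathcal F_B\|_2\le\delta_B$ and $\|\mathcal F_B\|_\infty^2\le2^zN_B^d\delta_B^2/t$. Since $|V_a|^2\le\theta_a\sum_\pi N_B^{-d}|V_{\pi,a}|^2$, the first sum in \eqref{E:two} is at most
\[
\sum_BN_B^{-d}\|\mathcal G_B\mathcal F_B\|_2^2\le(2^z\mathcal E/t)^{2/u}\sum_B\|\mathcal G_B\|_u^2(N_B^{-d}\delta_B^2)^{1-2/u}\lesssim2^{2z/u}\mathcal E .
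\]

For the second sum, let $\sum_a\|h_a\|_2^2=1$. Choose $\varphi\in\mathscr C_0^\infty(\R^n)$ equal to $1$ on $[-1,2]^n$, and let $\varphi_P$ be its rescaling that equals $1$ on $3P$. Put $\mathcal H_B^2=\sum_{P\in\D_{B^+}}\sum_a|\wh{\varphi_Ph_a}|^2$. Parseval's identity and the Cauchy--Schwarz inequality, in $a$, then in $P$, then in $B$, give
\[
\Big|\sum_a\langle V_a,h_a\rangle\Big|\le\int_{\T^n}\mathcal G\mathcal Y,\qquad\mathcal Y^2=\sum_BN_B^{-2d}\mathcal F_B^2\mathcal H_B^2 .
\]
As $\|\mathcal H_B\|_2\lesssim1$, we have $\|\mathcal Y\|_2^2\lesssim2^z\mathcal E/t$.

For $k=B^+$ and fixed $\xi$, the numbers $\wh{\varphi_Ph}(\xi)$ are the Fourier coefficients of the periodization of $\eta\mapsto\wh h(\xi-2^{-k}\eta)\wh\varphi(\eta)$, where $2^{-k}\eta=(2^{-k_\iota}\eta_\iota)_\iota$. Hence
\[
\mathcal H_B^2(\xi)\lesssim\int_{\R^n}\sum_a|\wh h_a(\xi-2^{-k}\eta)|^2|\wh\varphi(\eta)|\,d\eta\lesssim\sum_{v\geq0}2^{-v}\mathcal A_{k-v\one}\Big(\sum_a|\wh h_a|^2\Big)(\xi).
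\]
The weak type hypothesis is invariant under dilations, and it passes to periodic functions by restriction to large cubes. Thus $\|\sup_BN_B^{-d/2}\mathcal H_B\|_{L^{2,\infty}(\T^n)}\lesssim1$. Since $\int\sum_BN_B^{-d}\mathcal F_B^2\le\mathcal E$, it follows that $\|\mathcal Y\|_{L^{1,\infty}}\lesssim\mathcal E^{1/2}$. The two bounds for $\mathcal Y$ give $\|\mathcal Y\|_{u'}\lesssim(2^z/t)^{1/u}\mathcal E^{1/2}$, and H\"older's inequality finishes the proof.
\end{proof}

\section{The case of one variable}

\begin{Prop}\label{P:one}
Theorem \ref{T:model} holds when $n=1$.
\end{Prop}

\begin{proof}
Atoms are uniformly bounded by \eqref{E:bern}, so \eqref{E:CF} disposes of the cells of level $0$. For a dyadic interval $Q$ with $\mu(Q)>0$, let $w(Q)=\lfloor\log\mu(Q)\rfloor$ and $2^{a(Q)}=2^{w(Q)}/|Q|\approx\av\mu_Q$. For $\nu\geq0$ let $\phi_{Q,\nu}$ be the restriction of $\tilde f_\om$ to the cells $R\subset Q$ with $\lambda_{i(R)}|R|=2^{w(Q)-\nu}$. There are at most $2^{\nu+1}$ such cells, and
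\[
T_{m_\om}(f_\om-f_\om^0)=\sum_{\nu\geq0}(2^\nu t)^{-s}\sum_{k\geq0}\sum_{Q\in\D_{j+k}}2^{sa(Q)}T_{g_k}\phi_{Q,\nu}.
\]
Fix $z\in\Z$ and keep, for each $\om$, only the $\nu$ with $2^\nu t=2^z$. We show that the contribution to \eqref{E:model} is $O(2^{-c_0|z|})$.

Call $Q$ \emph{terminal} if its grandparent $Q''$ satisfies $w(Q'')>w(Q)$. A cell occurs in $\phi_{Q,\nu}$ for at most two terminal intervals $Q$. Apply Lemma \ref{L:L2} to the terminal intervals, with $\Xi_B=\{k\}$, $B^+=k$ and $N_B=1$. Then $\mathcal E\lesssim\|\tilde f_\om\|_2^2$, and $\theta_a$ vanishes unless $\M\mu\gtrsim2^a$. So \eqref{E:budget} and \eqref{E:easy} give the required bound for these intervals.

Two disjoint intervals with the same value of $w$ cannot lie in a third interval with that value. Hence the intervals with a given value of $w$ form chains with disjoint unions. Along a chain, $\phi_{Q,\nu}=\phi\chi_Q$ for one function $\phi$ supported on at most $2^{\nu+1}$ cells. Each cell belongs to at most one such $\phi$. By \eqref{E:LP} and (iii) with $1/v=1/2+1/u$,
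\[
\sum_{Q\text{ in the chain}}\|T_{g_k}(\phi\chi_Q)\|_2^2\lesssim(2^\nu t)^{2/u}\|\phi\|_2^2,\qquad u\in\{2,2r\}.
\]
By the Cauchy--Schwarz inequality, the nonterminal intervals therefore contribute at most $2^{-c_0|z|}W^{1/2}Z$, where
\[
\|Z\|_2\lesssim1,\qquad W=\sum_{Q\text{ nonterminal}}\av\mu_Q^{2s}\chi_{3Q}.
\]

Put $\mathfrak b(Q)=\av\mu_Q^{2s}|Q|$. By concavity, $\mathfrak b$ of an interval is at least the sum of $\mathfrak b$ over its four grandchildren. If $Q$ is nonterminal, then $\mu(Q)>\mu(Q'')/2$, and strict concavity shows that the difference for $Q''$ is $\gtrsim\mathfrak b(Q)$. Telescoping gives
\[
\sum_{Q\subset P,\ Q\text{ nonterminal}}\mathfrak b(Q)\lesssim\mathfrak b(P)\le\int_P(\M\mu)^{2s}
\]
for every dyadic $P$. Given $\varphi\geq0$, apply this to the maximal $P$ with $\av\varphi_{3P}>x$ and integrate in $x$. We get $\int W\varphi\lesssim\int(\M\mu)^{2s}\M\varphi$. By \eqref{E:budget} and (ii), $(\M\mu)^{2s}$ has bounded norm in $L^{\tilde q}+L^r$. By duality so does $W$. As $\tilde q<r$, this gives $\int_{\{W>1\}}W^{\tilde q}\lesssim1$, and \eqref{E:young} completes the proof.
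\end{proof}

\section{The core of the proof}\label{S:core}

Let $n=d+1\geq2$. Fix an integer $C_0\geq2r(n+1)$ and let $C_1=3(n+2)C_0$. Call an index $k$ in \eqref{E:atom} \emph{deep} if
\[
\min_\iota k_\iota>C_1\tau(t)\qquad\text{and}\qquad\min_\iota k_\iota>C_1\log\max_\iota k_\iota .
\]

\begin{Prop}\label{P:core}
Inequality \eqref{E:model} holds for atoms in which only deep indices occur.
\end{Prop}

\begin{proof}
Round $\tau(t)$ up to a power of two $\tau=\tau_\om$. For a power of two $M$, the \emph{block} $M$ consists of the deep $k$ with $M\le\max_\iota k_\iota<2M$. Only nonempty blocks are considered. With
\[
H_0=C_0(\tau+\log M),
\]
every $k$ in the block satisfies $k\geq(n+2)H_0\one$. In particular $H_0\le M$. We write
\[
\kappa=\beta r=d(r-1)>d .
\]
Note that $\gamma r\geq\kappa$ always, and that $\gamma r\geq n$ if $q=p$.

\smallskip
\emph{Step 1. Reduction to isolated cells.}
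By \eqref{E:tail} and \eqref{E:CF}, the blocks $M>10ri$ acting on $(f_\om^i)$ contribute $O(2^{-i})$ in $L^2(\ell^2)$. So the block $M$ need only act on cells of level $i\geq M/(10r)$.

Fix $M$ and $\tau$. Given $j$, let $J\in H_0\Z^n$ be such that $j\in J+[0,H_0)^n$. For $R\in\D_j$ of level $i\geq1$, let $R^*$ be its ancestor in $\D_{J+(n+2)H_0\one}$. Call $R$ \emph{isolated} if
\[
|R^*\cap\Omega_i|\le2^{H_0}|R| .
\]
Let $k$ be in the block and $Q\in\D_{j+k}$. Let $f_Q$ be the restriction of $f_\om$ to the remaining nonisolated cells $R\subset Q$. Rescale so that $|R|=1$. Since $R^*\subset Q$, these cells satisfy $\lambda_{i(R)}\le2^{-H_0}\mu(Q)$, and also $\sum_R\lambda_{i(R)}\le\mu(Q)$. The inequalities of H\"older and Hausdorff--Young give
\begin{align*}
t^{-s}2^{-s[k]}\|T_{g_k}f_Q\|_2&\lesssim t^{-s/2}|Q|^{-s}\Big(\sum_R\lambda_{i(R)}^2\Big)^{s/2}\|\tilde f_\om\chi_Q\|_2\\
&\le(2^{H_0}t)^{-s/2}\av\mu_Q^s\|\tilde f_\om\chi_Q\|_2\le M^{-n-1}\av\mu_Q^s\|\tilde f_\om\chi_Q\|_2 .
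\end{align*}
For fixed $k$ the rectangles $3Q$ have bounded overlap, and $\av\mu_Q\lesssim\M\mu$ on $3Q$. A block has $O(M^n)$ elements. So we can sum over $k$ and $M$ and apply \eqref{E:easy}. From now on each block acts only on isolated cells.

Let $\Omega_i^J$ be the union of all isolated rectangles of level at least $i$ with scale in $J+[0,H_0)^n$. These sets decrease with $i$. They satisfy a bound of Journ\'e type (compare \cite{Jo}):
\begin{equation}\label{E:journe}
\sum_J|\Omega_i^J|\lesssim\sum_{i'\geq i}|\Omega_{i'}| .
\end{equation}
To see this, let $\E_h^\iota$ be averaging over dyadic intervals of length $2^h$ in the variable $x_\iota$, and consider
\[
\prod_{\iota=1}^n\big(\E^\iota_{J_\iota}-\E^\iota_{J_\iota+(n+2)H_0}\big)\chi_{\Omega_i}.
\]
Expand the product on an isolated $R$ of level $i$. The first term equals $1$. Each other term is, up to sign, an average over a subset of $R^*$ of measure at least $2^{2H_0}|R|$, so it is at most $2^{-H_0}\le2^{-n-1}$ in size. The function is thus at least $1/2$ on $R$. By orthogonality, the squares of the $L^2$ norms of these functions sum in $J$ to $O(|\Omega_i|)$. This proves \eqref{E:journe}.

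\smallskip
\emph{Step 2. Decomposition of the scales.}
Call $\mathfrak c=(M,\tau,J)$ a \emph{class}. It is determined by $\om$ and $M$. The lattice cube
\[
\mathcal K=J+H_0\one+[0,2M)^n
\]
contains $j+k$ for every $k$ in the block. For $x\in\Omega_i^J$, let $Q_h(x)$ be the member of $\D_h$ containing $x$. The function
\[
h\mapsto\big\lfloor\log|Q_h(x)\cap\Omega_i^J|\big\rfloor
\]
is nondecreasing on $\mathcal K$. The maximal dyadic subcubes of $\mathcal K$ on which it is constant partition $\mathcal K$. We call them the \emph{Whitney cubes} of $(x,i)$. They are the same for all points of a cell. For a cube of side $A$ write $N=2M/A$. Then
\begin{equation}\label{E:count}
\text{$(x,i)$ has $O(N^d)$ Whitney cubes of side $A$ with a given value $w$.}
\end{equation}
Indeed, this is trivial if $N=1$. Otherwise the dyadic cubes of side $2A$ form $O(N^d)$ strings in the direction $\one$. If the value $w$ is taken on three cubes of a string, the function is constant on the middle one. So each string contains at most two parents of the cubes being counted.

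A \emph{piece} consists of $\om$, $M$, a level $i\geq M/(10r)$, a dyadic cube $B\subset\mathcal K$ and a rectangle $P\in\D_{B^-}$. Its set $E$ is the union of the isolated cells in $P$ of level $i$ for which $B$ is a Whitney cube. We keep only pieces with $E\neq\emptyset$. The expression still to be estimated is the sum, over the pieces of $\om$, of
\begin{equation}\label{E:piece}
t^{-s}\tau^{-\beta}\lambda_i^s\sum_{k\in\Xi_B}2^{-s[k]}T_{g_k}(\tilde f_\om\chi_E),\qquad\Xi_B=\{k\text{ in the block }M:j+k\in B\}.
\end{equation}
Attach integers $w,y,z,b$ and a power of two $L$ to a piece by
\begin{gather*}
w=\lfloor\log|P\cap\Omega_i^J|\rfloor,\qquad w-y=\lfloor\log|E|\rfloor,\qquad2^z=2^{w-y-[j]}tN^{-d},\\
L\le i<2L,\qquad L=2^bM .
\end{gather*}
Then $y\geq0$, and $b$ is bounded below.

A \emph{family} is specified by the values of $z$, $y$, $b$ and $\Delta=\min(A,N)$, and by whether $A\le N$. Fix a family. Within it, $M$ determines $L$, $A$ and $N$, and the pair $(\om,M)$ determines $w$. For a small $\varepsilon>0$, chosen in Step 5, put
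\[
\zeta=(2^{b+y}\Delta)^\varepsilon,\qquad\ell_i=\log\lambda_i+\big\lfloor\log\big(\zeta(N/\tau)^\kappa\big)\big\rfloor .
\]
Since $\kappa s=\beta=d-ds$, the coefficient in \eqref{E:piece} is
\begin{equation}\label{E:coef}
t^{-s}\tau^{-\beta}\lambda_i^s2^{-s[k]}=c\,\zeta^{-s}2^{-sz}N^{-d}\,2^{s(\ell_i+w-y-[j+k])},
\end{equation}
where $c\approx1$ does not depend on $i$ or $k$.

\smallskip
\emph{Step 3. Application of Lemma \ref{L:L2}.}
Fix $\om$, $M$, $B$ and $P^+\in\D_{B^+}$, and consider the pieces of the family with $P\subset P^+$. If $i_0$ is their least level, then each such $P$ satisfies $|P\cap\Omega_{i_0}^J|\geq2^w$, while $|P^+\cap\Omega_{i_0}^J|<2^{w+1}$. So they all have the same $P$. Let $i_1$ be their greatest level and let $E_i$ be their sets. For $\pi=(B,P^+)$ put
\[
\phi_\pi=c\sum_i(\lambda_i/\lambda_{i_1})^s\tilde f_\om\chi_{E_i},\qquad a_\pi=\ell_{i_1}+w-y-[j].
\]
Each $E_i$ has at most $2^{z+1}N^d/t$ cells, and $\sum_{i\le i_1}\lambda_i^s\lesssim\lambda_{i_1}^s$. After rescaling to $j=0$, the hypotheses of Lemma \ref{L:L2} therefore hold with $\delta_\pi\approx\|\tilde f_\om\chi_{\bigcup E_i}\|_2$. Here we use all $M$ at once, and Lemma \ref{L:cover} supplies the maximal inequality. The level of a cell determines $L$, hence $M$ and $w$. So \eqref{E:count} gives $\mathcal E\lesssim\|\tilde f_\om\|_2^2$.

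Let $\theta_{\om,a}$ be the functions from the lemma, and let $\Theta_a=\sup_\om\theta_{\om,a}$. By \eqref{E:coef} and \eqref{E:budget}, the square function of the family is at most
\[
\zeta^{-s}2^{-c_0|z|}\Big(\sum_a2^{2sa}\min(1,\Theta_a)\Big)^{1/2}Z,\qquad\|Z\|_2\lesssim1 .
\]
The terms $a\le0$ have a bounded sum, and $\zeta^{-s}2^{-c_0|z|}(1+|z|)^3$ is summable over the families. In view of \eqref{E:young} and \eqref{E:levels}, it remains to prove
\begin{equation}\label{E:goal}
\int\sup_{a\geq1}2^{\vartheta a}\min(1,\Theta_a)^\rho\lesssim(1+|z|)^3 .
\end{equation}
If $q<p$ we take $\rho=1$. If $q=p$ we fix $\rho$ with $1<\rho<\min(2,\tilde q)$ and $2\rho-1<\kappa$.

\smallskip
\emph{Step 4. Estimates within a class.}
Fix a class $\mathfrak c$. Let $\mathcal Q_{w,a}$ be the set of pairs $(i,Q)$ such that, for some piece of the family and the class with data $i,B,P,w$,
\[
Q\in\D_h\text{ for some }h\in B,\qquad Q\supset P,\qquad2^a|Q|=2^{\ell_i+w-y}.
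\]
For such a pair,
\begin{equation}\label{E:mass}
2^w\le|Q\cap\Omega_i^J|<2^{w+1},\qquad2^a|Q|\le2^{\ell_i-y}|Q\cap\Omega_i^J| .
\end{equation}
Let $F_B$ be the union of the rectangles $3Q$ with $(i,Q)\in\mathcal Q_{w,a}$ and $h\in B$. Put $\theta^{\mathfrak c}_{w,a}=N^{-d}\sum_B\chi_{F_B}$. Since $V_{\pi,a}$ is supported in $F_B\cap3P^+$,
\begin{equation}\label{E:dom}
\theta_{\om,a}\le3^n\sum_M\theta^{\mathfrak c(\om,M)}_{w(\om,M),a}.
\end{equation}
Set
\[
\mathfrak m_{\mathfrak c}=\sum_{L\le i<2L}2^{\ell_i}|\Omega_i^J|,\qquad H=\tau+\log N+|z|+y .
\]
We claim, first, that for every $a$
\begin{equation}\label{E:A}
2^a\big\|\sup_w\theta^{\mathfrak c}_{w,a}\big\|_1\lesssim2^{-y}A^d\mathfrak m_{\mathfrak c}.
\end{equation}
Second, $\theta^{\mathfrak c}_{w,a}\le2^{-a}\Sigma^{\mathfrak c}+\mathcal R^{\mathfrak c}_{w,a}$ for nonnegative functions with
\begin{equation}\label{E:B}
\|\Sigma^{\mathfrak c}\|_1\lesssim2^{-y}A^d\mathfrak m_{\mathfrak c},\qquad\sum_{w,a}2^a\|\mathcal R^{\mathfrak c}_{w,a}\|_\rho^\rho\lesssim H^{2\rho-1}N^{1-\rho}A^n\mathfrak m_{\mathfrak c}.
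\end{equation}

To prove \eqref{E:A}, fix $a$, $i$ and $h'=(h_2,\dots,h_n)$. Each $w$ determines $h_1$, and hence $B$. As $w$ varies, the corresponding rectangles $Q$ are nested or disjoint. By \eqref{E:mass}, the union of their triples has measure at most $3^n2^{\ell_i-y-a}|\Omega_i^J|$. Summing over $i$ and the $(AN)^d$ values of $h'$ gives \eqref{E:A}.

For \eqref{E:B} we begin with a count. The definition of $z$ gives $0\le w-[j]\lesssim H$. Also $0\le[j]-[J]\le nH_0\lesssim AH$. For $x\in\Omega_i^J$, let $v(x)$ be the largest measure of a rectangle that contains $x$ and occurs in the definition of $\Omega_i^J$. If $x$ lies in the set $E$ of a piece of level $i$, then this rectangle is contained in $P\cap\Omega_i^J$, so
\[
v(x)<2^{w+1}\le2^{[j]+CH}\le2^{CH}v(x).
\]
Thus $(x,i)$ admits only $O(H)$ values of $w$, whatever $\om$ is. For each triple $(i,B,P)$ that occurs, choose one piece with these data. By \eqref{E:count}, the chosen sets $E$ of level $i$ overlap $O(HN^d)$ times. Each triple produces at most $A^n$ rectangles $Q$, and for each of them $2^a|Q|\le2^{\ell_i}|E|$. Hence
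\begin{equation}\label{E:total}
\sum_{w,a}2^a\mathfrak n_{w,a}\lesssim HA^n\mathfrak m_{\mathfrak c},\qquad\mathfrak n_{w,a}:=N^{-d}\sum_{(i,Q)\in\mathcal Q_{w,a}}|Q| .
\end{equation}

The triples of the dyadic intervals split into three systems, each a nested sequence of partitions of $\R$ (the three lattice theorem; see \cite{LN}). We may therefore keep only those $Q$ for which $3Q$ belongs to one fixed product of such systems. Let $U=CAH$, where the integer $C$ is so large that all $w$ that occur satisfy
\[
[J]\le w<w+1\le[J]+U/2,\qquad\text{and}\qquad M^n2^{-U/2}\le1/N .
\]
For $\iota=1,2$, cut $\mathcal K$ into consecutive slabs $h^0\le h_\iota<h^0+U$, starting at its lower face. Each $B$ lies in one slab. Let $\E_B^\iota$ be averaging in $x_\iota$ over the intervals of length $3\cdot2^{h^0+2U}$ in the fixed system. Then
\begin{equation}\label{E:split}
\chi_{F_B}\le(I-\E_B^1)(I-\E_B^2)\chi_{F_B}+\E_B^1\chi_{F_B}+\E_B^2\chi_{F_B}.
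\end{equation}

Group the first terms according to the pair of slabs containing $B$. After separating even and odd slabs, the groups are two-parameter martingale differences. The following inequality is the triangle inequality for $\rho=1$ and orthogonality for $\rho=2$, so it holds in between by interpolation:
\[
\Big\|N^{-d}\sum_B(I-\E_B^1)(I-\E_B^2)\chi_{F_B}\Big\|_\rho^\rho\lesssim\sum_{\text{groups}}\Big\|N^{-d}\sum_{B\text{ in the group}}\chi_{F_B}\Big\|_\rho^\rho .
\]
A group has $O(H^2N^{d-1})$ cubes, so the right side is $O((H^2/N)^{\rho-1}\mathfrak n_{w,a})$. By \eqref{E:total} we may put the absolute value of this sum into $\mathcal R^{\mathfrak c}_{w,a}$.

The other two terms of \eqref{E:split} are symmetric, and we treat the first. If $Q$ has scale $(h_1,h')\in B$, let $Q'$ be its dyadic ancestor of scale $(h^0+2U,h')$. Then
\[
\E_B^1\chi_{3Q}\le\frac{|Q|}{|Q'|}\chi_{7Q'},\qquad\frac{|Q|}{|Q'|}\le2^{-U}.
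\]
For fixed $w,a,i,Q'$, the rectangles $Q$ have the same scale, so they are disjoint. Call $(i,Q)$ \emph{saturated} if $|Q'\cap\Omega_i^J|>2^{[J]+U/2}$.

In the unsaturated case, \eqref{E:mass} shows that $Q'$ contains at most $2^{U/2}$ of these rectangles. Moreover $w,a,h$ determine $\lambda_i$, which leaves $O(1)$ values of $i$. So the unsaturated pairs contribute a function that is $O(M^n2^{-U/2})=O(1/N)$ pointwise and has integral $O(\mathfrak n_{w,a})$. It too may be put into $\mathcal R^{\mathfrak c}_{w,a}$.

Let $G(i,Q')$ be the union of the sets $Q\cap\Omega_i^J$ over the saturated pairs with this $i$ and $Q'$, for all $w$ and $a$. By \eqref{E:mass}, the saturated pairs contribute at most $2^{-a}\Sigma$, where
\[
\Sigma=N^{-d}\sum_{i,Q'}2^{\ell_i-y}\frac{|G(i,Q')|}{|Q'|}\chi_{7Q'} .
\]
If $x\in G(i,Q')$, then the nondecreasing function $h_1\mapsto|Q_{(h_1,h')}(x)\cap\Omega_i^J|$ crosses the value $2^{[J]+U/2}$ between $h^0$ and $h^0+2U$. For given $x,i,h'$ this happens for at most two slabs. Summing over $h'$ gives $\|\Sigma\|_1\lesssim2^{-y}A^d\mathfrak m_{\mathfrak c}$. This proves \eqref{E:B}.

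\smallskip
\emph{Step 5. Summation over the classes.}
Let $e_L=\sum_{L\le i<2L}\lambda_ii^{\gamma r}\sum_{i'\geq i}|\Omega_{i'}|$. By \eqref{E:budget} and \eqref{E:journe},
\[
\sum_Le_L\lesssim1,\qquad\sum_J\mathfrak m_{\mathfrak c}\lesssim\zeta(N/\tau)^\kappa L^{-\gamma r}e_L .
\]
Recall that $\tau$ runs over powers of two and that $AN=2M=2^{1-b}L$. Since $A^dN^\kappa\le(2M)^\kappa\Delta^{d-\kappa}$ and $\gamma r\geq\kappa>1$,
\begin{equation}\label{E:mainsum}
\sum_{\mathfrak c}2^{-y}A^d\mathfrak m_{\mathfrak c}\lesssim\zeta\,2^{-y-b}\Delta^{d-\kappa}\lesssim1
\end{equation}
for small $\varepsilon$. By \eqref{E:dom} and \eqref{E:A}, $\|\Theta_a\|_1\lesssim2^{-a}$. This proves \eqref{E:goal} when $q<p$, because then $\vartheta<1$.

Now let $q=p$, so that $\vartheta=1$ and $\gamma r=\max(\kappa,n)$. Consider first the terms of \eqref{E:dom} with $1\le a\le2^{y/2}N^{-\kappa-1}L$. Using \eqref{E:A} for each such $a$, we bound their contribution to \eqref{E:goal} by
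\[
\sum_{\mathfrak c}2^{-y/2}N^{-\kappa-1}LA^d\mathfrak m_{\mathfrak c}\lesssim\zeta\,2^{-y/2-b}\Delta^{-1}\lesssim1 .
\]

For the other terms we use \eqref{E:B}. The functions $\Sigma^{\mathfrak c}$ contribute $O(1)$ by \eqref{E:mainsum}. By \eqref{E:mass}, a nonzero term has $a\le\ell_i-y\lesssim L$. The values of $M$ that remain for a given $a$ thus satisfy
\[
N^{\kappa+1}>2^{y/2}L/a,\qquad L/a\gtrsim1 .
\]
It follows that $\sum_MN^{-1/2}\lesssim1$ over these $M$. By H\"older's inequality, uniformly in $\om$,
\[
\Big(\sum_M\mathcal R^{\mathfrak c(\om,M)}_{w(\om,M),a}\Big)^\rho\lesssim\sum_{\mathfrak c,w}N^{(\rho-1)/2}(\mathcal R^{\mathfrak c}_{w,a})^\rho .
\]
Only classes with $N\gtrsim N_0:=\max(\Delta,2^{y/(2\kappa+2)})$ occur here, and for them $H\lesssim\tau(1+|z|)(1+\log N)$. Since $A^nN^\kappa\le(2M)^{\gamma r}$ and $2\rho-1<\kappa$, the contribution to \eqref{E:goal} is at most a constant times
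\[
\sum_{\mathfrak c}H^{2\rho-1}N^{(1-\rho)/2}A^n\mathfrak m_{\mathfrak c}\lesssim(1+|z|)^3\,\zeta\,2^{-b}N_0^{(1-\rho)/4}\lesssim(1+|z|)^3,
\]
provided $\varepsilon$ is small enough in terms of $n$, $s$ and $\rho$. This proves \eqref{E:goal}.
\end{proof}

\section{Induction on the dimension}

The remaining indices are treated by freezing one frequency variable. The argument is related to the use of square functions in \cite{CRS}.

\begin{Lemma}\label{L:freeze}
Let $n\geq2$ and $\gamma'\geq0$. Let $\mathfrak A$ be a class of trigonometric polynomials on $\T^{n-1}$ for which \eqref{E:model} holds with $X_{\gamma'}$ on the right. Suppose that each trigonometric polynomial $m_\om$ has degree less than $2^{k_\om}$ in its last variable, and that $m_\om(\cdot,\eta)\in c_\om(\eta)\mathfrak A$ for a positive continuous function $c_\om$ on $\T$. Put $\mathcal C_u=\sup_\om2^{k_\om/u}\|c_\om\|_u$. Then the left side of \eqref{E:model} is
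\[
O(\mathcal C_u\|S\|_{X_{\gamma'}})\quad\text{for }2\le u<r,\qquad\text{and also}\quad O(\mathcal C_r\|S\|_{X_{\gamma'+s}}).
\]
\end{Lemma}

\begin{proof}
All averages in this proof are taken in $x_n$. For each $\om$ let $I$ run over the dyadic intervals of length $2^{j_n+k_\om}$, and let $f_{\om,I}=f_\om\chi_I(x_n)$. Then $T_{m_\om}f_{\om,I}$ vanishes unless $x_n\in3I$. The dual of the maximal inequality gives
\[
\Big\|\sum_{\om,I}\av{|h_\om|^2}_{3I}\chi_I\Big\|_v\lesssim\Big\|\sum_\om|h_\om|^2\Big\|_v,\qquad1\le v<\infty .
\]
Use this with $v=1$ and $v=q'/2$. By duality and the Cauchy--Schwarz inequality, the left side of \eqref{E:model} is at most a constant times
\[
\Big\|\Big(\sum_{\om,I}\av{|T_{m_\om}f_{\om,I}|^2}_{3I}\chi_I\Big)^{1/2}\Big\|_Y .
\]
Let $\wh f_{\om,I}(x',\eta)$ be the discrete Fourier transform in the last variable. By Parseval's identity,
\[
\av{|T_{m_\om}f_{\om,I}|^2}_{3I}=\frac{2^{-k_\om}}3\int_\T\big|T_{m_\om(\cdot,\eta)}\wh f_{\om,I}(\cdot,\eta)\big|^2d\eta .
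\]
For each $x_n$, approximate these integrals by Riemann sums and apply the modular form of the hypothesis. Then integrate in $x_n$. The $Y$ norm above is bounded by a constant times the $X_{\gamma'}$ norm of
\[
\Big(\sum_{\om,I}2^{-k_\om}\chi_I\int_\T|c_\om\wh f_{\om,I}|^2d\eta\Big)^{1/2}\le\mathcal C_uS_v,\qquad S_v=\Big(\sum_{\om,I}\av{|f_\om|^v}_I^{2/v}\chi_I\Big)^{1/2}.
\]
Here $1/v=1/2+1/u$, and we used the inequalities of H\"older and Hausdorff--Young. If $u<r$, then $v<p$, and (i) gives the first assertion.

If $u=r$, then $v=p$. Assume $\int\Phi_{\gamma'+s}(S)\le1$, put
\[
\mu=1+S^p(1+\log^+S)^{-(\gamma'+s)pr/2}\chi_{\{S>1\}},
\]
and let $V$ be the maximal function of $\mu$ in $x_n$. H\"older's inequality gives $\av{|f|^p}_I^{2/p}\le\av\mu_I^{2s}\av{|f|^2\mu^{-2s}}_I$. Hence $S_p\le V^sZ$ with $\int Z^2\le\int S^2\mu^{-2s}\le1$. Next,
\[
\Phi_{\gamma'}(V^sZ)\lesssim Z^2+V(\log V)^{\gamma'r}\chi_{\{V>2\}},
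\]
as one sees for $V>2$ by comparing $(V^sZ)^p$ with $V(\log V)^{\gamma'pr/2}$. By (ii) in one variable, the integral of the last term is at most a constant times
\[
\int_{\{S>1\}}\mu(1+\log\mu)^{\gamma'r+1}\lesssim\int\Phi_{\gamma'+s}(S)\le1 .\qedhere
\]
\end{proof}

We shall also use a \emph{convexity principle}. Suppose that each $m_\om$ is a convex combination of multipliers, and that \eqref{E:model} holds for every choice of one of these for each $\om$. Then it holds for the $m_\om$. To see this, make the choices independently at random and apply Minkowski's inequality.

\begin{proof}[Proof of Theorem \ref{T:model}]
We induct on $n$, starting from Proposition \ref{P:one}. Let $n\geq2$, and let $\mathfrak A$, $\beta'$ and $\gamma'$ be the atoms and the exponents for $(s_1,\dots,s_{n-1})$. Write $m^l$ and $g^l$ for the parts of $m$ and $g$ with $k_n=l$, and put
\[
t_l(\eta)=\int_{\T^{n-1}}\big(|g^l(\xi',\eta)|^2+|g^l(\xi',\eta)|^{2r}\big)\,d\xi' .
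\]
By \eqref{E:LP}, $\sum_l\int t_l\lesssim t$. Regard $g^l(\cdot,\eta)$ as having size $t+t_l(\eta)$. Since $\beta'\le\beta$, Lemma \ref{L:freeze} applies with $c(\eta)=2^{-ls_n}(1+t_l(\eta)/t)^s$. It gives
\begin{equation}\label{E:single}
\Big\|\Big(\sum_\om|T_{m_\om^l}f_\om|^2\Big)^{1/2}\Big\|_Y\lesssim2^{l(1/u-s_n)}\|S\|_{X_{\gamma'}},\qquad2\le u<r .
\end{equation}
If $s_n>s$, then $\gamma'=\gamma$. We choose $1/u<s_n$ and sum over $l$.

Suppose now that $s_n=s$. Then $n=d+1$, $\beta=\beta'+1-s$ and $\gamma\geq\gamma'+s$. Proposition \ref{P:core} handles the deep indices. By symmetry and the remark after \eqref{E:LP}, two cases remain.

In the first case all indices present satisfy $k_n\le C_1\tau$, where $\tau=\tau(t)$. Regard $g^l(\cdot,\eta)$ as having size $t/\tau+t_l(\eta)$. Since $\tau(t/\tau)\le2\tau$, we may take
\[
c_l(\eta)=C2^{-ls}\tau^{s-1}\big(1/\tau+t_l(\eta)/t\big)^s .
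\]
By H\"older's inequality,
\[
\sum_{l\le C_1\tau}2^{ls}\|c_l\|_r\lesssim\Big(\sum_{l\le C_1\tau}\Big(\frac1\tau+\frac1t\int t_l\Big)\Big)^s\lesssim1 .
\]
The convexity principle and the second bound of Lemma \ref{L:freeze} give \eqref{E:model}.

In the second case all indices present satisfy $C_1\tau<k_n\le C_1\log\max_\iota k_\iota$. Put $L=2^{l/C_1}$. By \eqref{E:tail}, $\|m^l_\om\|_\infty\lesssim2^{-sL/5}$. Normalize $\int\Phi_\gamma(S)\le1$ and let $G=\{S>2^{sL/10}\}$. Then
\[
\|S\chi_{G^c}\|_2\le2^{sL/10},\qquad\|S\chi_G\|_{X_{\gamma'}}\lesssim L^{-s},
\]
the latter because $\Phi_{\gamma'}(L^sS)\lesssim\Phi_\gamma(S)$ on $G$. Write $f_\om$ as the sum of the cell averages of $f_\om\chi_{G^c}$ and of $f_\om\chi_G$. By (i), averaging preserves both bounds. Use Plancherel's theorem for the first part and \eqref{E:single} for the second. The contribution of the $m_\om^l$ is
\[
O\big(2^{-sL/10}+2^{l(1/u-s)}2^{-sl/C_1}\big),
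\]
which is summable in $l$ when $u$ is close to $r$.
\end{proof}

\begin{proof}[Proof of \eqref{E:weak} and \eqref{E:strong}]
For $j\in\Z^n$ let $m_j$ be the periodization of $(\wh\Psi D_j\sigma)(16\xi)$, and let $g^{(j)}=\sum_k2^{k\cdot\mathbf s}(m_j)_k$. By (iv) and the classical Marcinkiewicz theorem, $g^{(j)}$ is the image of $\Gamma[\wh\Psi D_j\sigma]$ under a fixed operator that is bounded from $L^u(\R^n)$ to $L^u(\T^n)$ for all $1<u<\infty$. Boyd's interpolation theorem gives $\|g^{(j)}\|_{\Lambda_{\phi_{s,\beta}}(\T^n)}\lesssim1$.

Split $\T^n$ into sets of measure $2^{-l}$, $l\geq1$, on which $|g^{(j)}|\le(g^{(j)})^*(2^{-l})$. This writes $g^{(j)}$ as a bounded multiple of a countable convex combination of functions $t^{-s}\tau(t)^{-\beta}g$ with $|g|\le\chi_E$ and $|E|=t$. Their rectangular partial sums have size $O(t)$. By the convexity principle and Fatou's lemma, \eqref{E:model} holds for the multipliers $m_j$, also for countably many rapidly decreasing sequences.

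Let $f_j$ be a smooth product Littlewood--Paley piece of $f$ whose symbol is $1$ on the support of $D_{-j}\wh\Psi$ and vanishes unless $|\xi_\iota|\le2^{j_\iota+2}$ for all $\iota$. Let $F_j$ have Fourier transform $(D_{-j}\wh\Psi)\sigma\wh f$. If $F$ is $f_j$ or $F_j$, let $F^\flat$ be constant on each member of $\D_{-j-4\one}$ and equal to $F$ at its lower corner. The sampling theorem gives
\[
F_j^\flat=T_{m_j}f_j^\flat,\qquad|F_j|\lesssim\M F_j^\flat,\qquad|f_j^\flat|\lesssim\M f_j .
\]
Together with (i), this yields $\|T_\sigma f\|_Y\lesssim\|f\|_{X_\gamma}$. As $K$ is invariant under dyadic dilations, the modular form $\int\Upsilon(|T_\sigma f|)\lesssim\int\Phi_\gamma(|f|)$ follows. Any $q<p$ gives \eqref{E:weak}, and $q=p$ gives \eqref{E:strong}.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{T:norm}]
From now on $q$ is no longer the exponent fixed in Section 2. For $p<q\le2$ we have $\Phi_\beta(x)\lesssim(q-p)^{-\beta p}x^q$, so \eqref{E:weak} gives the weak type bound. For $q\le(p+2)/2$, apply \eqref{E:strong} to $f/\lambda$ and integrate against $\lambda^{q-1}d\lambda$. This gives
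\[
\frac{\|T_\sigma f\|_q^q}{q-p}\lesssim\|f\|_q^q\int_0^\infty\frac{\Phi_\alpha(x)}{x^{q+1}}\,dx\lesssim(q-p)^{-\alpha p-1}\|f\|_q^q .
\]
The other values of $q$ follow by duality and interpolation.
\end{proof}

\begin{Remark}\label{R:large}
For completeness we show that $\|T_\sigma\|_{L^q\to L^q}\lesssim K(\sigma)$ for all $1<q<\infty$ when $1/2\le s<1$. The argument goes through a Besov embedding, as Seeger and Trebels \cite[Appendix A]{ST} do in one parameter. It suffices to take $q<2$.

Suppose that $m_\om$ has degree less than $2^{k_\iota}$ in each variable $\xi_\iota$, where $k$ may depend on $\om$. The first part of the proof of Lemma \ref{L:freeze}, carried out in all variables at once with $u=2$, bounds $(T_{m_\om})$ on $L^q(\ell^2)$ by $C\sup_\om2^{[k]/2}\|m_\om\|_2$. By the convexity principle and the discretization above, it is enough to show that
\[
\sum_k2^{[k]/2-k\cdot\mathbf s}\|g_k\|_2\lesssim t^s\tau(t)^\beta\qquad\text{if }|g|\le\chi_E,\ |E|=t.
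\]
We may equally replace the exponent $2$ by any $u>2$ with $1/u>1/q-1/2$, so that the summand becomes $2^{[k]/u-k\cdot\mathbf s}\|g_k\|_u$. We prove the bound for such a $u$. Temlyakov's inequality (see \cite{DTU}) states that
\[
\sum_k\big(2^{[k](1/u-1/v)}\|g_k\|_u\big)^v\lesssim\|g\|_v^v,\qquad1<v<u .
\]
If $1/v$ is close to $s$, H\"older's inequality therefore bounds the terms with $k_1+\dots+k_{d+1}=l$ by
\[
C2^{l(1/v-s)}(1+l)^{d(1-1/v)}t^{1/v}.
\]
Take $1/v>s$ when $2^lt\le\tau(t)^d$, and $1/v<s$ otherwise. Both sums are $O(t^s\tau(t)^{d(1-s)})$.
\end{Remark}

\section{Optimality of the exponents}\label{S:examples}

It remains to prove the lower bounds in Theorem \ref{T:norm}. They imply the last assertion of Theorem \ref{T:main}, since a smaller index there would give a smaller power of $(q-p)^{-1}$ by the argument above. We may assume that $q$ is close to $p$, and we put $l=\lfloor1/(q-p)\rfloor$.

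We construct multipliers $m$ on $\T^{d+1}$ and transfer them to $\R^n$. Choose a real $\varphi_0\in\mathscr C_0^\infty((1,3))$ with $\sum_{a\in\Z}\varphi_0(\xi+a)^2=1$, and $\varphi_1\in\mathscr C_0^\infty((1/2,4))$ equal to $1$ on $[1,3]$. Write $\xi'=(\xi_1,\dots,\xi_{d+1})$. For a rapidly decreasing sequence $f$ on $\Z^{d+1}$ put
\[
\sigma(\xi)=m(\xi')\prod_{\iota=1}^n\varphi_1(\xi_\iota),\qquad\wh{f^\sharp}(\xi)=\wh f(\xi')\prod_{\iota=1}^n\varphi_0(\xi_\iota).
\]
Then $\|f^\sharp\|_{L^v}\lesssim\|f\|_{\ell^v}$ for $1\le v\le\infty$, and $\langle T_\sigma f^\sharp,h^\sharp\rangle=\langle T_mf,h\rangle$. Only boundedly many $j$ contribute to $K(\sigma)$, and $L^2\cap L^{2r}\subset\Lambda_{\phi_{s,\beta}}$. So (iv) gives
\[
K(\sigma)\lesssim\|\Gamma m\|_{L^{2r}(\T^{d+1})}.
\]
In both examples $2r$ can be replaced by any larger finite exponent. The symbol $\mathbf E$ denotes expectation, and the $\epsilon$'s are independent random signs.

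\begin{Example}
This is a product version of the randomization used in \cite{Sl}. Let $T_m$ be convolution with the sequence
\[
\epsilon_x\,l^{-(d+1)/2}(x_1\cdots x_{d+1})^{-1/p},\qquad x\in\{1,\dots,2^l\}^{d+1}.
\]
Since $s-1/p=-1/2$, the Fourier coefficients of $\Gamma m$ have bounded $\ell^2$ norm. By Khintchine's inequality, $\|\Gamma m\|_{2r}\lesssim1$ for some choice of signs. The $\ell^q$ norm of the sequence is comparable to $l^{(d+1)(1/q-1/2)}\approx l^{(d+1)s}$. Testing on the unit mass at the origin gives $\|T_\sigma\|_{L^q\to L^q}\gtrsim l^{(d+1)s}$.
\end{Example}

\begin{Example}
We show that the weak type norm can be as large as $l^{d(1-s)}$. We may assume $d\geq1$. The same exponent occurs in the error of lattice cubature for small mixed smoothness, studied by Temlyakov and by Ullrich and Ullrich \cite{DTU,UU}, and this suggested the construction. Let
\[
E=\{\eta\in(2^{-l},1/2)^{d+1}:\eta_1\cdots\eta_{d+1}<2^{-l}\},\qquad N=\Big\lfloor\frac1{2|E|}\Big\rfloor\approx2^ll^{-d}.
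\]
Let $\xi_0$ be uniformly distributed on $\T^{d+1}$ and independent of the signs. For $1\le a\le N$ put
\[
E_a=\{\eta\in E:\eta+(a-a')\xi_0\notin E\text{ for all }a'\neq a,\ 1\le a'\le N\}.
\]
The sets $a\xi_0+E_a$ are disjoint, and each $\eta\in E$ belongs to $E_a$ with probability at least $1/2$. Define $m$ by
\[
\Gamma m=\sum_a\epsilon_a\chi_{a\xi_0+E_a},
\]
so that $\|\Gamma m\|_\infty\le1$. The kernel of $\Gamma^{-1}$ is positive and is $\gtrsim\prod|\eta_\iota|^{s-1}$ when all $|\eta_\iota|\le1$. Averaging over the signs, we find that $\mathbf E_\epsilon[\epsilon_am]\geq0$ everywhere, and that
\[
\mathbf E_\epsilon[\epsilon_am(a\xi_0+\eta)]\gtrsim2^{l(1-s)}|E_a|\qquad\text{if all }|\eta_\iota|\le2^{-l}.
\]

Fix a nonzero Schwartz function $\varphi$ with $\wh\varphi\geq0$ supported in $[-1,1]^{d+1}$. Put $V=2^{l(d+1)}$ and, for $x\in\Z^{d+1}$,
\[
f(x)=\varphi(2^{-l}x)\sum_{a=1}^Ne^{2\pi ia\xi_0\cdot x},\qquad h(x)=\varphi(2^{-l}x)\sum_{a=1}^N\epsilon_ae^{2\pi ia\xi_0\cdot x}.
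\]
Expand $\mathbf E_\epsilon\langle T_mf,h\rangle$ as a double sum of integrals over $\T^{d+1}$. All terms are nonnegative, and the diagonal ones give
\[
\mathbf E\langle T_mf,h\rangle\gtrsim N|E|\,2^{l(1-s)}V\approx2^{l(1-s)}V .
\]
For $x\neq0$ the variable $\xi_0\cdot x$ is uniformly distributed modulo $1$. The $L^q$ bound for the Dirichlet kernel and Khintchine's inequality give
\[
\mathbf E\|f\|_q^q\lesssim N^q+VN^{q-1}\lesssim VN^{q-1},\qquad\mathbf E\|h\|_v^v\lesssim VN^{v/2}\quad(v=2,\ 2p').
\]
Moreover $\|h^\sharp\|_{L^{q',1}}\lesssim\|h\|_2^{1-\theta}\|h\|_{2p'}^\theta$, where $1/q'=(1-\theta)/2+\theta/(2p')$, uniformly for $q$ near $p$. Let $\mathcal N$ be the second supremum in Theorem \ref{T:norm}. H\"older's inequality yields
\[
2^{l(1-s)}V\lesssim\mathcal N\,\mathbf E\big[\|f^\sharp\|_{L^q}\|h^\sharp\|_{L^{q',1}}\big]\lesssim\mathcal N\,VN^{3/2-1/q}\approx\mathcal N\,VN^{1-s}.
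\]
Hence $\mathcal N\gtrsim(2^l/N)^{1-s}\approx l^{d(1-s)}$.
\end{Example}

The strong type norm dominates the weak type norm, so the two examples give both lower bounds. This completes the proofs of Theorems \ref{T:main} and \ref{T:norm}.

\end{document}
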